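# Optimal-length stream decodable codes, and the cost of decoding linear functions

Claude

*Autonomous unpublished manuscript*

## Abstract

A stream decodable code lets a receiver with $s$ bits of memory read a corrupted encoding of an $n$-bit message in one pass and write out the message in order. Gupta, Guruswami and Singhal showed that such codes need length $\Omega(n^2/s)$, and gave constructions that come close. We prove the following.

1. The optimal length is $\Theta(n^2/s)$ for every $s\ge 2^{C\sqrt{\log n\log\log n}}$. It is $n^{2+o(1)}/s$ already for polylogarithmic $s$.
2. The lower bound holds even for decoders that succeed with probability $2^{-s}$. This proves one of their conjectures.
3. If the receiver needs only a private linear function of the message, length $n^{1+O(1/\log s)}$ suffices. Length $O(n)$ is possible if and only if $s=n^{\Omega(1)}$.

The constructions correct a $\frac14-\varepsilon$ fraction of errors in polynomial time.

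## 1 Introduction

Suppose Alice sends a long list of instructions to Bob over a noisy channel. Bob must carry them out in order, and he has too little memory to store the transmission. Encoding the instructions separately fails, since an adversary can destroy any one of them. An ordinary code for the whole list may need as much memory as the list itself.

**Stream decodable codes.** Gupta, Guruswami and Singhal [GGS25], building on Gupta and Zhang [GZ25], showed that this problem can be solved and that the solution must be long. Their codes have length $n^{2+O(1/t)}$ for $s=(\log n)^t$, and $n^{2+o(1)}/s$ for $s=(\log n)^{\omega(1)}$. Their lower bound $\Omega(n^2/s)$ assumes success probability $1-\frac1{2n^2}$. They asked whether length $O(n^2/s)$ is attainable, and conjectured that success probability $1/\mathrm{poly}(n)$ suffices for the lower bound.

**Linear functions.** When Bob wants only one linear function of the message, unknown to Alice, [GGS25] achieves length $n^{1+O(1/\sqrt t)}$ for $s=(\log n)^t$, and $2^{O(1/\delta^3)}n$ for $s=n^\delta$. It leaves open whether constant rate is possible with less memory. We shorten these codes and answer that question negatively.

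### 1.1 The model definition

We use the model of [GGS25]. A *$(\rho,m,s)$-stream coding scheme with success probability $p$* has an encoder $\mathsf{enc}:\{0,1\}^n\to\{0,1\}^m$ and a randomized decoder, both running in time $\mathrm{poly}(n)$. The decoder makes one pass over its input, uses $s$ bits of memory, and writes its output from left to right. For every $x$, on every word at distance less than $\rho m$ from $\mathsf{enc}(x)$, it must output $x$ with probability at least $p$.

In a scheme *for linear functions*, the decoder has read access to some $\ell\in\{0,1\}^n$ and must output $\langle \ell,x\rangle \bmod 2$. The encoder does not know $\ell$.

Throughout, $n$ is large and $\log n\le s\le n$. Hidden constants may depend on $\varepsilon$ and $\rho$. Our lower bounds assume nothing about running time or uniformity.

### 1.2 Our results

**Theorem 1.1.** *Fix $\varepsilon>0$. For some constant $C$, there is a $(\frac14-\varepsilon,m,s)$-stream coding scheme with success probability $1-n^{-\omega(1)}$, where*

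1. *$m=O(n^2/s)$ if $s\ge 2^{C\sqrt{\log n\log\log n}}$;*
2. *$m=\frac{n^2}{s}\cdot 2^{O(\log n/\log s+\sqrt{\log n})}$ if $s\ge(\log n)^C$.*

For polylogarithmic $s$, the second bound is $n^{2+O(1/\log\log n)}$. The first is optimal, even against decoders that almost always fail.

**Theorem 1.2.** *Fix $\rho\in(0,1)$. Every $(\rho,m,s)$-stream coding scheme with success probability $p\ge2^{-n/2}$ has*
$$m=\Omega\left(\frac{n^2}{s+\log(1/p)}\right).$$

The last two results concern linear functions.

**Theorem 1.3.** *Fix $\varepsilon>0$. For some constant $C$ and all $s\ge(\log n)^C$, there is a $(\frac14-\varepsilon,\ n\cdot2^{O(\log n/\log s)},\ s)$-stream coding scheme for linear functions. Its decoder is deterministic.*

**Theorem 1.4.** *Fix $\rho\in(0,1)$ and suppose $D=\log n/\log s\ge2$. Every $(\rho,m,s)$-stream coding scheme for linear functions with success probability $2/3$ has*
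$$m=\Omega\left(n\cdot\min\left\{D/\log D,\ (\log n)^{1/4}\right\}\right).$$

Thus linear functions admit constant rate exactly when $s=n^{\Omega(1)}$. This separates them from index functions, for which the locally decodable codes of [KMRS17] give constant rate with $s=n^{o(1)}$.

### 1.3 Discussion and further directions

**Small space.** We do not obtain length $O(n^2/s)$ for every $s$. The threshold in Theorem 1.1(1) is the best locality known for constant-rate locally decodable codes. We suspect that lowering it requires better such codes, but have not proved this.

**Boolean outputs.** For linear functions, the optimal value of $m/n$ remains between the bound of Theorem 1.4 and $2^{O(D)}$. We also leave open the conjecture of [GGS25] that evaluating arbitrary streaming algorithms requires length $\Omega(n^2/s)$.

### 1.4 Related work

**Low-space decoding.** Recent deterministic low-space list decoders [FRW26] use random access to the received word, so they do not apply here. Haramaty, Lee and Viola [HLV18] used noise to prove decoding lower bounds for codes such as Reed–Solomon codes. Theorem 1.4 also relies on random noise, but covers every encoder.

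**Locally decodable codes.** We use the combination of multiplicity codes [KSY14] and distance amplification [AEL95] found in [KMRS17]. The same locality is now known for local list decoding [DHIP26]. Our proof needs only local recovery from erasures.

**Unequal error protection.** The codes of Section 4 are related to priority encoding [ABELS96] and to the prefix metric of Rosenbloom and Tsfasman [RT97].

## 2 Overview of techniques

### 2.1 Layered codes

Our basic code is a tree of depth $d\approx\log n/\log s$, in which each node spreads its data among its children by polynomial interpolation. Bob encodes his linear function in the same way. Products of polynomials have low degree, so the children's inner products form a codeword that determines the parent's. This use of multiplication is familiar from [Mei13].

In a tensor code, each level needs relative distance $1-O(1/d)$, which costs $d^{\Theta(d)}$ in rate. We instead let a damaged subtree return a *prefix* of its answer, whose length reflects the damage. Each level then costs only a constant factor.

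### 2.2 Codes of optimal length

As in [GGS25], Alice repeats one codeword, and Bob first uses weighted votes to learn some trusted information. Here that information is a single field element, with which he verifies all later requests.

To reach length $O(n^2/s)$, Bob must gain $\Omega(s)$ bits from each $O(n)$ bits of the stream. The layered code is too slow for this. We use it only to fetch short hashes, which turn the errors in a constant-rate local code into erasures. Finally, as in regenerating codes [DGWWR10], Bob collects each part of the message in small pieces, so the workspace for local decoding is reused.

### 2.3 Lower bounds

For Theorem 1.2, we keep the moving target of the adversary in [GGS25]. We count the strings Bob might write with non-negligible probability from *any* state, so we never need him to be usually correct.

For Theorem 1.4, Bob cannot remember a random erasure pattern, so the code needs local redundancy at every scale. A constant-rate code has a scale with almost none. At that scale we resample nearly all of Bob's input, and he still correlates with every parity. This contradicts Parseval's identity.

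## 3 Preliminaries

Logarithms are in base 2, and $(y)_+=\max(y,0)$. "With high probability" means with probability $1-n^{-\omega(1)}$.

Fix an explicit field $\mathbb F$ of characteristic 2 whose elements have $\Theta(\log^2n)$ bits. Fix $\gamma\in\mathbb F^*$ of order at least $n$. Fewer than $n^2$ elements have smaller order, so $\gamma$ can be found by search.

A *weighted guess* is a guess together with a weight $\omega\in[0,1]$. Its *signed weight* is $\omega$ if it is correct and $-\omega$ otherwise.

**Fact 3.1** ([GS00]). *For each $\eta>0$ there are explicit binary codes of constant rate and relative distance at least $\frac12-\eta$. The $O_\eta(1)$ codewords within relative distance $\frac12-\eta$ of any word can be listed in polynomial time.*

**Fact 3.2** (Reed–Solomon decoding). *The following can be done in polynomial time.*

1. *Recover a polynomial of degree less than $D$ from evaluations at distinct points, if the correct ones outnumber the wrong ones by at least $D$.*
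2. *[Sud97] Given lists of size $K$ at $4K\nu+2$ points, find at most $2K$ polynomials of degree at most $\nu$, including every one whose values lie in all the lists.*

### 3.1 Folded Reed–Solomon codes

For even $\sigma$, write $f[i]=(f(\gamma^{i\sigma+e}))_{0\le e<\sigma}$, where all exponents used lie in $[0,n)$. The next lemma combines arguments from [GW13, GK16, KRSW18].

**Lemma 3.3.** *Let $D=A\sigma/8\le n$ and $2M/A\le k\le\sigma/2$. Given at most $M$ pairs $(i,y)$, one can enumerate at most $(M+1)^{1+\log k}$ polynomials of degree less than $D$, including every such $f$ with $f[i]=y$ for at least $A$ pairs. Each step takes time and space $\mathrm{poly}(M,\sigma,\log n)$.*

*Proof.* For independent polynomials $f_1,\dots,f_h$ of degree less than $D$, the determinant $\det(f_j(\gamma^eX))_{0\le e<h,\,j\in[h]}$ is nonzero. Indeed, in a basis with distinct degrees, its leading coefficient is a Vandermonde determinant.

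Find polynomials $Q_0,\dots,Q_k$, not all zero, with $\deg Q_0<3D$ and the other degrees at most $2D$, such that
$$Q_0(\gamma^{i\sigma+e})+\sum_{j=1}^kQ_j(\gamma^{i\sigma+e})\,y_{e+j-1}=0$$
for every pair and every $0\le e<\sigma/2$. There are more unknowns than constraints. For a desired $f$, the polynomial $Q_0+\sum_jQ_j(X)f(\gamma^{j-1}X)$ has degree less than $3D$ and at least $4D$ roots, so it vanishes. By the determinant fact, the solutions of this equation form an affine space of dimension less than $k$.

Let $H$ be a linear space of such polynomials of dimension $1\le h<k$, and put $H_i=\{g\in H:g[i]=0\}$. The determinant of $H$ has degree less than $hD$. It vanishes to order at least $\dim H_i$ at $\gamma^{i\sigma+e}$ for $0\le e\le\sigma-h$. Hence $\sum_i\dim H_i\le 2hD/\sigma=hA/4$.

So one of the $A$ pairs matching $f$ divides the current dimension by at least four. It follows that at most $1+\log k$ pairs determine $f$, and we try all such sequences. ∎

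### 3.2 Local recovery from erasures

This is the construction of [KMRS17], adapted to erasures and to every message length.

**Lemma 3.4.** *Fix $\alpha>0$. There is $Q=2^{O(\sqrt{\log n\log\log n})}$ such that the following holds for all $k,b\le n$ with $b$ a multiple of $\log|\mathbb F|$.*

*An explicit code maps $k$ pieces of $b$ bits to equal-sized packets of between $b$ and $Qb$ bits, with total size $O(kb)$. Given $i$, a randomized algorithm non-adaptively selects at most $Q$ packets. If a fixed set of at least an $\alpha$ fraction of the packets is available, it recovers piece $i$ with probability at least $\frac12$. Whenever it does not recover the piece, it reports failure. It uses time and space $\mathrm{poly}(Qb)$.*

*Proof.* If $k\le Q$, use a single packet. Otherwise set $\mu=\lceil\sqrt{\log n/\log\log n}\rceil$, and let $D$ be least with $\binom{D-1+\mu}{\mu}\ge k$. Let $q$ be the power of two in $[D/\mu^2,2D/\mu^2)$, and let $\sigma=\lceil D/(q-1)\rceil=\Theta(\mu^2)$. A large enough constant in $Q$ ensures $q\ge4\mu^2\ge\sigma$. Also $q=O(n^{1/\mu})$.

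*The multiplicity code.* Encode a $\mu$-variate polynomial $f$ over $\mathbb F_q$ of degree less than $D$ by all its Hasse derivatives of order less than $\sigma$. The number of coordinates is
$$N_0\le \frac{(q(\sigma+\mu))^\mu}{\mu!}=O\left(\frac{D^\mu}{\mu!}\right)=O(k).$$
Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$. For $\mathbf i\in\mathbb N^\mu$ with $|\mathbf i|<D$, consider the derivative of order $\lfloor\mathbf i/q\rfloor$ at $\mathbf i\bmod q$. These coordinates are triangular against the Newton basis, so they can take arbitrary values. Store the message in the first $k$ of them. Interleave codewords so that each coordinate holds a piece, padded to $2b$ bits.

To recover all derivatives at a point $a$, fix $I\subseteq\mathbb F_q$ of size $\sigma$ and choose $v\in\mathbb F_q^\mu$ uniformly. For each $w\in v+I^\mu$, read the derivatives at $a+\lambda w$ for all $\lambda\ne0$. They determine $f(a+Tw)$, because $\sigma(q-1)\ge D$. For $e<\sigma$, its $T^e$-coefficient is a form of degree $e$ in $w$ whose coefficients are the order-$e$ derivatives at $a$. Its values on the grid determine this form.

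The procedure makes $Q_0=2^{O(\sqrt{\log n\log\log n})}$ reads, and touches each coordinate with probability at most $Q_0/N_0$.

*The packets.* Let $\xi^2=\alpha/(16Q_0)$. Take an explicit $\xi$-biased multiset $g_1,\dots,g_\Delta$ of $\lceil2\log n\rceil$-bit vectors, with $\Delta=O(\xi^{-2}\log^2n)$ [AGHP92]. Divide the coordinates into $2^h$ groups of size $\lceil\alpha\Delta/2\rceil$, padding by a factor of at most two. Index groups and packets by $\mathbb F_2^h$, and truncate each $g_e$ to $h$ bits. Reed–Solomon encode group $v$ into $\Delta$ symbols, and put symbol $e$ in packet $v+g_e$.

By the bias bound and Chebyshev's inequality, at most a $4\xi^2/\alpha$ fraction of groups have fewer than $\alpha\Delta/2$ available symbols. The procedure needs a coordinate from such a group with probability at most $8\xi^2Q_0/\alpha=\frac12$. ∎

## 4 Layered codes

**Theorem 4.1.** *There is an absolute constant $c_0$ with the following property. Fix $\eta\in(0,1)$ and $L\ge1$. For $\sqrt n\le h\le n$ and $2\le d\le\log n$, there is an explicit code $\mathcal T:\mathbb F^h\to(\mathbb F^w)^N$. Here $N$ is a power of two, $w\le(\log n)^{c_0}$, and $h/\eta\le Nw\le2^{O(d)}h$.*

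*Given access to the coefficients of a linear form $\Lambda$, each task below has a deterministic one-pass algorithm using time $\mathrm{poly}(n)$ and space $(n^{1/d}\log n)^{c_0}$.*

- **(U)** *From a weighted guess for each symbol of $\mathcal T(u)$, produce a weighted guess for $\Lambda(u)$. Its signed weight is at least the average input signed weight minus $\eta$.*
- **(L)** *From a list of at most $L$ guesses for each symbol, produce $O(d^2)$ guesses for $\Lambda(u)$. One is correct if at least an $\eta$ fraction of the input lists contain the true symbol.*

### 4.1 Statement of encoding scheme

Let $\tau$ be the largest power of $\frac12$ not exceeding $\eta/(4Ld)$. Put $K=\tau^{-2}=2^\kappa$ and $\sigma=16K^2$. Let $R_0$ be the least power of two with $8\sigma R_0^d\ge h$, and let $R=512R_0$.

A *row* consists of $K$ *units*, where unit $j$ lies in $\mathbb F^{8j\sigma}$. The symbols of $\mathcal T$ will be rows. A *prefix* is an initial sequence of units. Its length $|p|$, and the length $\mathrm{lcp}$ of a longest common prefix, are measured in units.

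Class $0$ consists of unit 1, and class $a\in[\kappa]$ consists of the units in $(2^{a-1},2^a]$. So the classes before $a$ contain $\lfloor2^{a-1}\rfloor$ units, and class $a$ has $W_a\le8\sigma4^a$ field elements. Define
$$o_a=\lfloor2^{a-2}\rfloor,\qquad A_a=2^{a-2}R,\qquad\sigma_a=2^a\sigma,\qquad D_a=A_a\sigma_a/8\ge2R_0W_a.$$

A *tuple* is a sequence $P=(P_0,\dots,P_\kappa)$ of polynomials with $\deg P_a<D_a$. It defines two kinds of rows.

- **Parent rows.** For each $a$, fix $R_0$ disjoint sets of $W_a$ points. Class $a$ of $\mathrm{par}_b(P)$ lists the values of $P_a$ on the $b$-th set. Put $\mathrm{out}(P)=\sum_b\mathrm{par}_b(P)$.
- **Child rows.** The *slots* of class $a$ are the pairs $(c,j)$ with $c\in[R]$ and $o_a<j\le K$. Number them from zero, and let slot $i$ hold $P_a[i]$, with folding $\sigma_a$. Unit $j$ of $\mathrm{ch}_c(P)$ lists the slots $(c,j)$ of all classes, padded with zeros.

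The slots fit in the unit because $o_a<j$ implies $2^a<4j$. All degrees and exponents of $\gamma$ are below $16RK^4\le n$.

**Claim 4.2.** *Let $l_1,\dots,l_R\in\{0,\dots,K\}$. Suppose that $\sum_c(l_c-o_a)_+<A_a$, or that two distinct polynomials of degree less than $D_a$ agree on all class-$a$ slots $(c,j)$ with $j\le l_c$. Then $\mathrm{avg}_c\,l_c<2^{a-1}$.*

*Proof.* The second condition implies the first, which gives $\mathrm{avg}_c\,l_c<o_a+2^{a-2}$. ∎

We encode along an $R$-ary tree of depth $d$. A node at height $i$ holds a table of $R_0^i$ rows. The root's table has $u$ in the first units of its rows and zeros elsewhere.

An internal node divides its table into groups of $R_0$ rows. For each group it interpolates the tuple $P$ with $\deg P_a<R_0W_a$ whose parent rows are that group. It then gives $\mathrm{ch}_c(P)$ to child $c$. The codeword lists the $N=R^d$ leaves from left to right. Its length satisfies $Kh\le Nw\le1024^dK^2h$, as required.

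Encode the coefficient vector of $\Lambda$ in the same way. Bob can compute its row at any leaf by recursion, in polynomial time and space $\mathrm{poly}(R,\log n)$. The *answer* of a node is the row obtained by multiplying its two tables entrywise and summing the rows. Thus $\Lambda(u)$ is the sum of the entries in the first unit of the root's answer.

At an internal node, multiply the two tuples of each group and sum over the groups. The result is a tuple $P$, since $D_a\ge 2R_0W_a$, and
$$\text{the node's answer is }\mathrm{out}(P),\qquad\text{the answer of child }c\text{ is }\mathrm{ch}_c(P).\tag{1}$$
Both decoders work upward using (1). They store only the outputs of the children of the $d$ active nodes.

### 4.2 Unique decoding

The *score* of a prefix $p$ against a row $v$ is $\mathrm{sc}(p,v)=2\,\mathrm{lcp}(p,v)-|p|$.

**Lemma 4.3.** *From prefixes $p_1,\dots,p_R$ one can efficiently compute a prefix $p$ such that, for every tuple $P$,*
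$$\mathrm{sc}(p,\mathrm{out}(P))\ge\mathrm{avg}_c\,\mathrm{sc}(p_c,\mathrm{ch}_c(P))-1.$$

*Proof.* For each $a$, decode the class-$a$ slots present in the prefixes by Fact 3.2(1). Call the result $G_a$, taking zero on failure. Let $l_{c,a}$ be the number of initial units of $p_c$ that agree with $G$ in all slots of classes at most $a$. Put $\Gamma_a=\mathrm{avg}_c(2l_{c,a}-|p_c|)$.

Write $a(t)$ for the class of unit $t$. Choose the largest $t\in[K]$ with $\Gamma_{a(t)}\ge t$, or $t=0$ if there is none. Output the first $t$ units of $\mathrm{out}(G)$.

Fix $P$. Let $l_c=\mathrm{lcp}(p_c,\mathrm{ch}_c(P))$, and let $\Gamma$ be the average input score. Child $c$ supplies at least $l_c-o_a$ correct slots of class $a$, and at most $|p_c|-l_c$ wrong ones. If $\Gamma\ge2^{a-1}$, correct slots therefore outnumber wrong ones by at least $A_a$, and so $G_a=P_a$.

*Case 1: $t=0$, or $G$ and $P$ agree in all classes up to $a(t)$.* The output score is $t$. If $\Gamma\ge t+1$, then all classes up to $a(t+1)$ are decoded correctly. This gives $\Gamma_{a(t+1)}\ge\Gamma\ge t+1$, contrary to the choice of $t$.

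*Case 2: they first differ in class $b\le a(t)$.* Apply Claim 4.2 to the numbers $\min(l_c,l_{c,a(t)})$. Since both arguments are at most $|p_c|$,
$$\Gamma+t\le\Gamma+\Gamma_{a(t)}\le2\,\mathrm{avg}_c\min(l_c,l_{c,a(t)})<2^b.$$
The output score is at least $2\lfloor2^{b-1}\rfloor-t\ge2^b-1-t>\Gamma-1$. ∎

*Proof of (U).* At a leaf with weight $\omega$, compute the answer implied by the guess and keep its first $\lfloor K\omega\rfloor$ units. The score is at least $K$ times the signed weight, minus one.

Apply Lemma 4.3 at each internal node. From the root's prefix $p$, guess the sum of its first unit, with weight $|p|/K$. The signed weight is at least the score divided by $K$. The total loss is $(d+1)/K\le\eta$. ∎

### 4.3 List decoding

Let $\phi(p)=K^{-1/2}\sum_{j=1}^{|p|}e_{p_{\le j}}$, where the vectors $e_{(\cdot)}$ are orthonormal. Then $\langle\phi(p),\phi(p')\rangle=\mathrm{lcp}(p,p')/K$.

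A *soft list* is a nonnegative combination of at most $K$ vectors $\phi(p)$, with norm at most one. We store it as a list of prefixes and coefficients. The following local search, in the spirit of weak regularity decoding [JST21], keeps the lists from growing with the depth.

**Lemma 4.4.** *From soft lists $\psi_1,\dots,\psi_R$ one can compute, in time $\mathrm{poly}(n)$ and space $\mathrm{poly}(R,\log n)$, a soft list $\psi'$ such that, for every tuple $P$,*
$$\langle\psi',\phi(\mathrm{out}(P))\rangle\ge\mathrm{avg}_c\langle\psi_c,\phi(\mathrm{ch}_c(P))\rangle-3\tau.$$

*Proof.* For each class $a$, the stored prefixes supply at most $RK^2$ slot–symbol pairs. Apply Lemma 3.3 with $k=8K^2$. This enumerates a set $\mathcal G_a$ containing every polynomial of degree less than $D_a$ that matches at least $A_a$ pairs.

*Configurations.* A configuration $q$ consists of:

- an index $a\in\{0,\dots,\kappa+1\}$ and polynomials $G_b\in\mathcal G_b$ for $b<a$;
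- for each $c$, a prefix $q_c$ of a string stored in $\psi_c$ (possibly empty), agreeing with each $G_b$ on the class-$b$ slots it contains.

If $a\le\kappa$, we also require $\sum_c(|q_c|-o_a)_+<A_a$. Let $\pi(q)$ be the prefix formed by the classes before $a$ of $\mathrm{out}(G)$. Put
$$\Phi(q)=R^{-1/2}(\phi(q_c))_c,\qquad\psi=R^{-1/2}(\psi_c)_c,$$
so that $\|\psi\|\le1$.

Any two configurations satisfy
$$\langle\Phi(q),\Phi(q')\rangle\le\langle\phi(\pi(q)),\phi(\pi(q'))\rangle+1/K.\tag{2}$$
To see this, take the least $b$ for which $b=\min(a,a')$ or $G_b\ne G'_b$. If $b=\kappa+1$, the inner product on the right is one. Otherwise Claim 4.2 gives $\mathrm{avg}_c\,\mathrm{lcp}(q_c,q'_c)<2^{b-1}$, while $\pi(q)$ and $\pi(q')$ share $\lfloor2^{b-1}\rfloor$ units.

Every tuple $P$ yields a configuration. Take $q_c$ to be the longest common prefix of $\mathrm{ch}_c(P)$ with a stored string. Take the least $a$ with $\sum_c(|q_c|-o_a)_+<A_a$, or $\kappa+1$ if there is none, and set $G_b=P_b$. Then $\pi(q)$ is a prefix of $\mathrm{out}(P)$, and $\langle\psi,\Phi(q)\rangle$ equals the average in the lemma. It therefore suffices to arrange that
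$$\mathrm{gap}(q):=\langle\psi,\Phi(q)\rangle-\langle\psi',\phi(\pi(q))\rangle\le3\tau\quad\text{for all }q.$$

*The search.* Maintain a multiset of $r$ configurations, initially empty. Set $\psi'=\tau\sum\phi(\pi(q))$ and $v=\tau\sum\Phi(q)$, summing over its members. As long as possible, insert a configuration with gap above $3\tau$, or delete a member with gap below $\tau/2$.

By (2),
$$2\langle\psi,v\rangle\le1+\|v\|^2\le1+\|\psi'\|^2+\tau^4r^2.\tag{3}$$
So the potential $V=2\langle\psi,v\rangle-\|\psi'\|^2-3\tau^2r$ is at most one whenever $r\le K$. An insertion raises $V$ by at least $2\tau\,\mathrm{gap}(q)-4\tau^2$, and a deletion raises it by at least $2\tau^2-2\tau\,\mathrm{gap}(q)$. Both amounts exceed $\tau^2$. Hence the search stops in fewer than $K$ steps.

At the end, summing the members' gaps gives $\langle\psi,v\rangle\ge\|\psi'\|^2+\tau^2r/2$. Together with (3), this yields $\|\psi'\|^2\le1-\tau^2r+\tau^4r^2\le1$. Thus $\psi'$ is a soft list.

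*Efficiency.* To find the largest gap, enumerate $a$ and $G$. There are $(RK)^{O(\log^2K)}=\mathrm{poly}(n)$ choices, because $R=O(n^{1/d})$ and $K=O(d^2)$. For each choice, $\pi(q)$ is fixed. Choosing the best $q_1,\dots,q_R$ is then a knapsack problem with budget at most $RK$, solved by dynamic programming. ∎

*Proof of (L).* At a leaf, give coefficient $1/L$ to each answer implied by the input list. Apply Lemma 4.4 at each internal node. The root's soft list has inner product at least $\eta/L-3\tau d>0$ with the vector of the true answer. So one stored prefix has the correct first unit. Output the sums of all the stored first units. This completes the proof of Theorem 4.1. ∎

## 5 Stream decodable codes of optimal length

Assume $\varepsilon<\frac14$ and set $\eta=\varepsilon/5$. Let $L$ be the list size in Fact 3.1.

### 5.1 Frames and verified requests

Divide $\mathcal T(u)$ into equal groups of consecutive symbols. A *frame* is one group, possibly with extra data attached, encoded by Fact 3.1. A *copy* is the sequence of all frames.

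If a received frame has relative distance $\mu'<\frac14-\eta$ from a codeword, guess that codeword with weight $1-4\eta-4\mu'$. Otherwise use weight zero. For a frame with error fraction $\mu$, the signed weight is at least $1-4\eta-4\mu$, since a wrong guess has $\mu+\mu'\ge\frac12-\eta$. Consequently,
$$\text{on a copy with error fraction }\mu,\text{ (U) returns signed weight at least }1-4\mu-\varepsilon.\tag{4}$$

Call a frame *good* if its error fraction is at most $\frac12-\frac\varepsilon2$. Call a copy *good* if its error fraction is at most $\frac12-\varepsilon$. At least an $\varepsilon$ fraction of the frames in a good copy are good. Feeding the frames' lists to (L) therefore succeeds on every good copy.

The first phase below follows the voting argument of [GGS25]. The verification is the line test of [STV01, CCMTV15].

**Lemma 5.1.** *Suppose the stream consists of $k\le\mathrm{poly}(n)$ copies, with total error fraction at most $\frac14-\varepsilon$. Let $\Lambda_i$ be polynomially many linear forms whose coefficients Bob can compute in polynomial time and polylogarithmic space.*

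*With high probability, after an initial phase, at least $\varepsilon k-1$ good copies remain, and Bob can request values $\Lambda_i(u)$ during each remaining copy. A request returns the true value or fails, and it never fails on a good copy. Apart from the shared decoding of frames, the initial phase and each request use space $S=(n^{1/d}\log n)^{c_1}$, for an absolute constant $c_1$.*

*Proof.* Index the forms by $\{0,1\}^\nu$, where $\nu=O(\log n)$. Extend them multilinearly to forms $\Lambda_z$ for $z\in\mathbb F^\nu$. Bob picks $z\in\mathbb F^\nu$ and $\lambda\in\mathbb F^*$ uniformly and independently.

*Initial phase.* Run (U) for $\Lambda_z$ on each copy. Keep one counter for each bit of $\Lambda_z(u)$, adding or subtracting the returned weight according to the guessed bit. Stop after the first copy $T$ at which all counters exceed $(1-3\varepsilon)k-T$ in absolute value. This happens by copy $k$.

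Let $e_t$ be the sum of the error fractions of the first $t$ copies. By (4), every counter, oriented toward the true bit, is at least
$$t-4e_t-\varepsilon k\ge t-(1-3\varepsilon)k.$$
So all signs are correct at time $T$, and Bob knows $\Lambda_z(u)$.

He had not stopped at time $T-1$, which gives $e_{T-1}\ge\frac{T-1}2-\frac{(1-2\varepsilon)k}4$. The remaining error fractions $\mu_t$ therefore satisfy
$$\sum_{t>T}\left(\tfrac12-\mu_t\right)\ge\tfrac32\varepsilon k-\tfrac12.$$
A good copy contributes at most $\frac12$ to this sum, and any other copy contributes less than $\varepsilon$. Hence at least $\varepsilon k-1$ remaining copies are good.

*Requests.* For index $i$, put $v=(z-i)/\lambda$ and $g(X)=\Lambda_{i+Xv}(u)$. This polynomial has degree at most $\nu$, with $g(0)=\Lambda_i(u)$ and $g(\lambda)=\Lambda_z(u)$.

Run (L) for the values of $g$ at $O(d^2\nu)$ fixed points, and apply Fact 3.2(2). Return $g'(0)$ if some candidate $g'$ satisfies $g'(\lambda)=\Lambda_z(u)$, and otherwise fail. On a good copy, $g$ is a candidate.

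For a fixed copy and index, the candidates depend on $(z,\lambda)$ only through $v$, which is independent of $\lambda$. A wrong candidate passes with probability at most $\nu/(|\mathbb F|-1)$. A union bound over copies, indices and candidates finishes the proof. ∎

### 5.2 Proof of Theorem 1.1(2)

Pack $x$ into a vector $u$ over $\mathbb F$, and put one symbol of $\mathcal T(u)$ in each frame. Choose
$$d=\left\lceil\frac{4c_1\log n}{\min(\log s,\sqrt{\log n})}\right\rceil.$$
For large $C$, this gives $S\le\min(\sqrt s,2^{\sqrt{\log n}})$.

After the initial phase, Bob requests the next $\lfloor s/(2S)\rfloor$ coordinates of $u$ during each copy. He outputs them if no request fails. By Lemma 5.1, $O(nS/s)$ copies suffice, each of length $2^{O(d)}n$. ∎

### 5.3 Proof of Theorem 1.1(1)

Let $\alpha=\varepsilon/8$, and take $Q$ from Lemma 3.4. Let $b$ be $s^\delta$ rounded up to a multiple of $\log|\mathbb F|$, where $\delta$ is a small absolute constant.

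**Encoding.** Divide $x$ into $k_0=O(n/s)$ *chunks*, each consisting of $R_1=\lfloor cs/b\rfloor$ pieces of $b$ bits. Here $c>0$ is small compared with $\alpha$. Reed–Solomon encode each chunk into $R_2=\lceil R_1/\alpha\rceil$ pieces.

*Block* $j$ is the encoding, by Lemma 3.4, of the $j$-th pieces of all chunks. A *pass* is the sequence of all $R_2$ blocks. It has $O(n)$ bits and consists of packets of some common size $\beta$.

Let $u$ be one pass, viewed as a vector over $\mathbb F$. Form $\mathcal T(u)$ with $d=\Theta(\log n/\log s)$, choosing the constant so that $S\le b^{1/4}$.

Each frame contains one packet, taken cyclically from the pass, and a group of symbols of $\mathcal T(u)$. The group size is the power of two for which these symbols occupy more than $\beta/2$ and at most $\beta$ bits.

A copy then contains $B\le2^{O(d)}$ complete passes and has length $O(Bn)$. Its incomplete pass occupies at most an $\eta$ fraction of the frames. For large $C$ we have $B,Q\le b^{1/4}$.

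In a good copy, at least a $4\alpha$ fraction of the frames in complete passes are good. Call a block good if at least an $\alpha$ fraction of its frames are good. Call a pass good if at least an $\alpha$ fraction of its blocks are good. Averaging twice shows that a good copy has at least $M=\lceil\alpha B\rceil$ good passes.

**Decoding.** Bob picks $\zeta\in\mathbb F$ uniformly. The *hash* of a packet $(y_0,y_1,\dots)$ is $\sum_ey_e\zeta^e$. The hashes of the true packets are linear forms in $u$, and he applies Lemma 5.1 to these forms.

After the initial phase, he treats $M$ chunks at a time, alternating between two tasks. He changes task only between copies.

1. **Fetch hashes.** For each of the $M$ chunks, make $\lceil\log^2n\rceil$ independent selections of packet positions using Lemma 3.4. Request the hashes of these positions in all $R_2$ blocks. Repeat until a copy answers every request.
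2. **Decode chunks.** During each pass, work on the first chunk not yet output. In each block, list decode the selected frames and keep the packets with the correct hash. Run the local decoder, and retain only the resulting piece. If the pass supplies $R_1$ pieces, interpolate the chunk and output it.

The frames' lists do not depend on $\zeta$. So, with high probability, no wrong packet on any list has the correct hash. Every selected good frame then supplies its true packet.

The selections are independent of the corruption. So, with high probability, local decoding succeeds for every chunk in every good block. Each good pass therefore yields a chunk, and each good copy completes the current task.

**Space and length.** The requests use space $O(MR_2QS\log^2n)=o(s)$. Decoding frames and running the local decoder use $\mathrm{poly}(Qb)=o(s)$ space when $\delta$ is small. The retained pieces and their indices use $O(R_2b)\le s/2$ space when $c$ is small.

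Bob needs $2\lceil k_0/M\rceil$ good copies, so $O(k_0/B+1)$ copies suffice. The total length is $O(nk_0+Bn)$. If $s\ge\sqrt n$ then $B=O(1)$, and otherwise $B\le s\le n/s$. In both cases the length is $O(n^2/s)$. ∎

## 6 Quadratic length is needed at small success probability

*Proof of Theorem 1.2.* Put $\sigma=s+\log(1/p)$. On any received word, at most $1/p$ messages are output with probability at least $p$. Hence $m\ge n/2$, and we may assume $\sigma\le c\rho n$ for a small constant $c$.

Divide the message into $N=\lfloor n/L\rfloor$ chunks of $L=\lceil10\sigma\rceil$ bits, ignoring the remainder. Divide the stream into $k=\lfloor N/2\rfloor$ intervals of length at most $\ell=\lceil m/k\rceil$. A *state* consists of the decoder's memory and the number of bits written so far.

Fix an interval $t$, a possible content $B$ for it, and a chunk index $i$. Consider the strings that the decoder, from some starting state, writes as chunk $i$ entirely during this interval with probability at least $p/n$. There are at most $2^s(n+1)n/p\le2^{4\sigma}$ of them. Say that $B$ *reveals chunk $i$ at time $t$* if the true chunk is one of these strings.

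Choose $x$ uniformly and put $r=\lceil2\ell/L\rceil+1$. The probability that all-zero content reveals some chunk at some time is at most $n^22^{4\sigma-L}\le\frac14$. The probability that some content reveals $r$ chunks at some time is at most
$$k\,2^\ell\,(N2^{4\sigma-L})^r\le2^{\sigma+\ell-Lr/2}\le\tfrac14.$$
Fix an $x$ for which neither event occurs.

The adversary picks $j\in[k]$ uniformly. It replaces interval $t$ by zeros whenever its true content reveals chunk $j+t$. Each interval is replaced with probability at most $(r-1)/k$.

Suppose $(r-1)/k<\rho$. Then some $j$ changes fewer than $\rho m$ bits. In the resulting word, no interval $t$ reveals chunk $j+t$.

On a successful run, take the first $t$ such that chunk $j+t$ is complete by the end of interval $t$. Such a $t$ exists, because $t=k$ qualifies. By minimality, this chunk is written entirely during interval $t$. For each $t$, writing it correctly in this way has probability less than $p/n$. The success probability is thus less than $kp/n\le p$, a contradiction.

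We conclude that $2\ell/L+1\ge\rho k$. Since $\rho k$ is large, $m\ge k(\ell-1)=\Omega(\rho k^2L)=\Omega(\rho n^2/\sigma)$. ∎

## 7 Stream decodable codes for linear functions

### 7.1 Proof of Theorem 1.3

Pack $x$ into $u$. Every $\mathbb F_2$-linear function on $\mathbb F$ has the form $y\mapsto\mathrm{Tr}(cy)$. Hence $\langle\ell,x\rangle=\mathrm{Tr}(\Lambda(u))$ for a form $\Lambda$ whose coefficients are easily computed from $\ell$.

Send one copy of $\mathcal T(u)$, with one symbol per frame and $d=\Theta(\log n/\log s)$. For suitable constants, (U) fits in space $s$. By (4), its output has signed weight at least $3\varepsilon>0$, so it is correct. ∎

### 7.2 Proof of Theorem 1.4

The encoder is injective, so $m\ge n$. Put $C=\max(2,m/n)$. We may assume $C\le(\log n)^{1/4}$. For a large absolute constant $c_2$, set
$$\beta=\frac\rho{10},\qquad t=\left\lceil\frac{\ln(20C)}\beta\right\rceil,\qquad d=\lceil200tC\rceil,\qquad g=\lceil60dC\rceil,$$
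$$E=(2t)^g,\qquad W=\lceil c_2C^2tgsE\rceil.$$
We will show that $W^d>n$. Taking logarithms then gives
$$C\log C\cdot\log s+C^3\log^3C=\Omega(\log n),$$
which implies the theorem. Suppose instead that $W^d\le n$.

#### A scale with little redundancy

For $0\le j\le d$, partition the stream into *level-$j$ intervals* of length $W^j$, allowing the last to be shorter. The next lemma uses the pinning idea of correlation rounding [RT12].

**Lemma 7.1.** *There is $j\in[d]$ with the following property. Call the level-$(j-1)$ intervals blocks and the level-$j$ intervals windows. There are a set $A$ of at least $2^{0.9n}$ messages and a partition of the windows into $g$ groups $G$ such that*
$$\mu_G\le2^{\Delta_G}\nu_G\ \text{ pointwise},\qquad\sum_G\Delta_G\le\frac{12m}d+\mathrm{polylog}(n).$$
*Here $\mu_G$ is the law of $\mathsf{enc}(X)_G$ for $X$ uniform in $A$, and $\nu_G$ is a product distribution over the blocks of $G$.*

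*Proof.* Let $Y$ encode a uniform message. Let $Q_j$ be a random union of level-$j$ intervals, each included independently with probability $1/g$. Put $P_j=Q_1\cup\dots\cup Q_j$ and
$$\Psi_j=\mathbb E\sum_{v\text{ of level }j}H(Y_v\mid Y_{P_j}).$$
Since $\Psi_0\le m$ and $\Psi_d\ge0$, some $j$ has $\Psi_{j-1}-\Psi_j\le m/d$. Write $P=P_{j-1}$, and assign the windows to groups independently and uniformly.

By the chain rule, $\sum_GH(Y_G\mid Y_P)$ is at least the sum, over windows $v$, of the entropy of $Y_v$ given $Y_P$ and the other windows in its group. Those other windows are distributed as $Q_j\setminus v$. So this sum has expectation at least $\Psi_j$.

It follows that the nonnegative quantity
$$Z=\sum_{\text{blocks }c}H(Y_c\mid Y_P)-\sum_GH(Y_G\mid Y_P)$$
has expectation at most $m/d$. Also $\mathbb E|P|\le dm/g\le n/60$. Fix $P$ and the groups so that $Z\le3m/d$ and $|P|\le n/20$.

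Now condition on a value of $Y_P$. Let $\mu^0_G$ be the conditional law of $Y_G$, and let $\nu_G$ be the product of its block marginals. The average of $\sum_G\mathrm{KL}(\mu^0_G\|\nu_G)$ is $Z$. We can therefore choose a value for which this sum is at most $6m/d$ and at least $2^{0.95n-2}$ messages remain.

The negative part of a log-likelihood ratio has expectation at most one. So at least half of these messages satisfy
$$\sum_G\left(\log\frac{\mu^0_G(Y_G)}{\nu_G(Y_G)}\right)_+\le\frac{12m}d+2g.$$
Round each summand up, and let $A$ be the largest class of such messages with the same rounded vector. Conditioning on $A$ multiplies probabilities by at most $2(n+1)^g$. Since $g\le\log n$, the lemma follows. ∎

#### Resampling the decoder's input

Let $b=W^{j-1}$ be the block length, and let $k\le2m/(bW)$ be the number of windows. From now on, $X$ is uniform in $A$ and $Y=\mathsf{enc}(X)$. Write $\chi_\ell(x)=(-1)^{\langle\ell,x\rangle}$.

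Replace each block by zeros independently with probability $\beta$. With probability at least $0.9$, fewer than $\rho m$ bits change. So the decoder's output, as a sign, has correlation at least $\frac15$ with $\chi_\ell(X)$.

Expand its expected output as a sum over its states at the ends of the windows. There are at most $2^{sk}$ terms, each a product over windows of functions bounded by one. Take the term with the largest correlation, collect its factors by group, and average over the noise. This gives
$$\Big|\mathbb E\,\chi_\ell(X)\prod_G\varphi_G(Y_G)\Big|\ge2^{-4sk}.\tag{5}$$
Here $\varphi_G=\mathbb E_Sf_{G,S}$, where $S$ is the set of retained blocks of $G$. Each $f_{G,S}$ is bounded by one and depends only on $Y_S$.

On $L^2(\mu_G)$, let $\Pi_S$ be conditional expectation given $Y_S$, and put $\mathcal M_G=\mathbb E_S\Pi_S$. This operator is positive semidefinite. It is also a Markov step that preserves $\mu_G$: choose $S$, keep $Y_S$, and resample the rest from $\mu_G$ conditioned on $Y_S$.

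We now apply Cauchy–Schwarz to one group at a time, as in [BNS92]. Suppose the current correlation is $\theta$. Let $u_G$ be the conditional expectation, given $Y_G$, of $\chi_\ell(X)$ times the factors of all other groups. Then $|u_G|\le1$, and
$$\theta\le\mathbb E_S\|\Pi_Su_G\|\le\langle u_G,\mathcal M_Gu_G\rangle^{1/2}.$$
Jensen's inequality for the spectral measure gives $\langle u_G,\mathcal M_G^tu_G\rangle\ge\theta^{2t}$. We may thus replace $\varphi_G$ by $\mathcal M_G^tu_G$, which is still bounded by one.

Do this for all $g$ groups. Let $U$ be obtained from $Y$ by running $t$ resampling steps independently in each group. This channel does not depend on $\ell$. By (5), for every $\ell$ there is a function $F_\ell$, bounded by one, with
$$|\mathbb E\,\chi_\ell(X)F_\ell(U)|\ge\delta:=2^{-4skE}.\tag{6}$$

#### Little information survives

Let $J$ be the union of the blocks retained in all $t$ steps, and put $\lambda=n/(100tg)$. Call a run of the channel *bad* if $|J|>n/10$, or if some step has $\mu_G(y_S)<2^{-\lambda}\nu_G(y_S)$ for its retained value $y_S$.

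We have $\mathbb E|J|=(1-\beta)^tm\le n/20$. By Hoeffding's inequality and stationarity, a run is bad with probability at most
$$\exp\left(-\frac m{200C^2b}\right)+tg\,2^{-\lambda}.$$
The choice of $W$ gives $4skE\le 8m/(c_2C^2tgb)\le8n/(c_2tg)$. For large $c_2$, the probability of a bad run is therefore at most $\delta/2$, and $\delta\ge2^{-n/10}$.

On a run that is not bad, each transition probability in group $G$ is at most $2^{\Delta_G+\lambda}$ times the corresponding one for $\nu_G$. Composing the steps for the product distributions keeps $Y_J$ and resamples all other blocks independently. The resulting law is at most $2^{|J|}$ times a distribution independent of $X$, namely the one that is uniform on $J$ and follows the $\nu_G$ elsewhere.

Average over the retained sets. We obtain a distribution $\pi$, independent of $x$, such that
$$\mathcal K(y\mid x):=\Pr[U=y,\ \text{run not bad}\mid X=x]\le2^{t\sum_G(\Delta_G+\lambda)+n/10}\,\pi(y)\le2^{n/5}\pi(y).$$
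The last step uses $12tm/d\le0.06n$ and $tg\lambda=0.01n$.

Finally, discard the bad runs in (6) and average over $\ell$. By Cauchy–Schwarz and Parseval's identity,
$$\frac\delta2\le\sum_y\mathbb E_\ell\left|\frac1{|A|}\sum_{x\in A}\chi_\ell(x)\mathcal K(y\mid x)\right|\le\frac{2^{n/5}}{\sqrt{|A|}}\le2^{-n/4}.$$
This contradicts $\delta\ge2^{-n/10}$ and proves Theorem 1.4. ∎
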